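# Drude weight increase at arbitrary repulsion strength in fermionic flux ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transverse magnetic flux allows repulsive interactions to raise the Drude weight of a fermionic ladder, as is known from first-order perturbation theory and simulations of short two-leg rings. We treat this effect to all orders in the interaction, in the thermodynamic limit and for any number $N$ of legs. At filling factor one and weak rung hopping, bosonization gives $\mathcal D_N=u\tanh(N\,\mathrm{artanh}\,K)$, where $u$ and $K$ are the Luttinger parameters of one leg. From the Bethe equations we prove that this exceeds the non-interacting value for every $N\ge2$. The proof holds for nearest-neighbor repulsion of any strength when the flux is below $0.71\pi$. It also holds at every flux below $\pi$ up to the Mott threshold of the half-filled chain. For two legs with arbitrary rung hopping, we prove that the first-order correction is positive in the absence of band inversion, and we show that band inversion can reverse its sign.

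## I. Introduction

Kohn [1] showed that ballistic conduction at zero temperature can be read off from the ground-state energy $E$ of a ring of length $L$ threaded by a flux $\Phi$:

$$
\mathrm{Re}\,\sigma(\omega)=\mathcal D\,\delta(\omega)+\sigma_{\rm reg}(\omega),\qquad \mathcal D=\pi L\,\partial_\Phi^2E\big|_{\Phi=0}. \tag{1}
$$

In a chain with nearest-neighbor hopping, density-density interactions cannot raise the Drude weight $\mathcal D$ [2]. Bischoff *et al.* found that they can do so at the Dirac point of the Creutz ladder [3].

Haller, Rizzi and Filippone [4] extended this observation to flux ladders with two Fermi points. They computed the correction linear in the intra-leg repulsion $V$, simulated two-leg rings of 32 rungs, and argued qualitatively that the increase survives in wider ladders. They also stated that the linear term is positive for all band parameters.

Later work connects such corrections to the geometry of the Bloch states, in flat bands [5], in Fermi liquids [6], and in bosonization around a Hartree–Fock band [7]. For a partially gapped two-component Luttinger liquid, the effective parameters [8] and the Drude weight [9] are known in terms of phenomenological spin and charge parameters. Ref. [10] applies the same field theory to two-leg ladders. To our knowledge, no earlier work establishes the increase analytically for strong short-range repulsion, or gives its dependence on the number of legs.

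In this work we address both questions for weakly coupled legs at filling factor one. We obtain

$$
\mathcal D_N=u\,\tanh\!\big(N\,\mathrm{artanh}\,K\big), \tag{2}
$$

where $u$ and $K$ are fixed exactly by the Bethe ansatz for one leg. The case $N=2$ agrees with Eq. (12) of Ref. [9]. We then prove that

$$
\mathcal D_1\le\mathcal D_0<\mathcal D_2<\mathcal D_3<\dots<\mathcal D_\infty=u, \tag{3}
$$

where $\mathcal D_0$ is the non-interacting value, which is the same for all $N$. With leg hopping $t/2$ and flux $\chi$ per plaquette, Eq. (3) holds in each of the two regions

$$
\begin{aligned}
&\text{(i)}\quad 0<V\le\infty,\quad 0<\chi<\chi_*=2\pi\Big(1-\sqrt{\sqrt2-1}\Big)\approx0.713\pi,\\
&\text{(ii)}\quad 0<V\le t,\quad\ \ 0<\chi<\pi .
\end{aligned}\tag{4}
$$

Equation (2) is a field-theoretic result, not a mathematically rigorous statement about the lattice model. It rests on the Luttinger description of a leg and on the usual premise of coupled-wire constructions [11], that the dominant relevant rung terms open a gap. Given Eq. (2), the inequalities (3) are proved without further approximation.

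Section II recalls the single leg and Sec. III defines the ladder. Section IV examines the sign of the linear correction at arbitrary rung hopping. Sections V and VI derive Eqs. (2) and (3). Technical steps are collected in the appendices.

## II. Drude weight reduction in a single leg

A chain of spinless fermions with hopping $t/2$, nearest-neighbor repulsion $V$ and density $\rho<1/2$ is a Luttinger liquid for every $V\ge0$ [12,13]. Its low-energy Hamiltonian is

$$
\mathcal H_{\rm LL}=\frac{\pi}{2L}\Big[\frac uK\,\mathcal N^2+uK\Big(\mathcal J-\frac\Phi\pi\Big)^2\Big]+\mathcal H_{\rm osc}. \tag{5}
$$

Here $\mathcal N$ and $\mathcal J$ are the sum and the difference of the numbers of added right- and left-movers. The oscillator part does not depend on $\Phi$. Hence $\mathcal D_1=uK$.

The $f$-sum rule bounds $\mathcal D_1$ by $\pi$ times the modulus of the kinetic energy per site. That modulus is largest in the free Fermi sea, so

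$$
\mathcal D_1=uK\le\mathcal D_0=t\sin\pi\rho . \tag{6}
$$

## III. The model

We consider $N$ such legs in a magnetic field:

$$
\mathcal H=\sum_j\Big[-\frac t2\sum_{a=1}^N e^{i(\chi_a+\Phi/L)}c^\dagger_{j+1,a}c_{j,a}+m\sum_{a=1}^{N-1}c^\dagger_{j,a}c_{j,a+1}+{\rm h.c.}\Big]+V\sum_{j,a}n_{j,a}n_{j+1,a}. \tag{7}
$$

The phases are $\chi_a=\chi\,[a-(N+1)/2]$, and $\Phi$ is measured from the energy minimum. The coupling $V$ is the $V_\parallel$ of Ref. [4].

At $m=0$ the Fermi points of leg $a$ are $\chi_a\pm\pi\rho$. Filling factor one means $\chi=2\pi\rho$, so that the right-movers of leg $a$ are resonant with the left-movers of leg $a+1$. For $V=0$, a small $m$ gaps these $N-1$ pairs and leaves one chiral mode on each outer leg. The free Drude weight therefore tends to the value $\mathcal D_0$ of Eq. (6) for every $N$.

In Sec. IV we take $N=2$, allow any $m$ and $\rho<1/2$, and include the diagonal hopping $g$ of the Creutz ladder. The Bloch Hamiltonian is then [4]

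$$
H_0(k)=-t\cos\tfrac\chi2\cos k+(m-g\cos k)\,\sigma_x+\tau\sin k\,\sigma_z,\qquad \tau=t\sin\tfrac\chi2>0 . \tag{8}
$$

## IV. Perturbation theory

Suppose that only the lower band of Eq. (8) is occupied and that it has two Fermi points. We take the Fermi sea to be $[-k_F,k_F]$. A sea centered at $\pi$ gives the same formulas with $g\to-g$. The weights of a Bloch state on the two legs are $(1\mp z)/2$, where

$$
z(k)=\frac{\tau\sin k}{\sqrt{(m-g\cos k)^2+\tau^2\sin^2k}} .
$$

The flux displaces the sea by $\delta=-\Phi/L$. Up to terms independent of $\delta$, Wick's theorem gives the interaction energy per rung as

$$
\frac{V}{8\pi^2}\Big[\Big(\int z\,dk\Big)^2-\Big|\int z\,e^{ik}dk\Big|^2\Big],
$$

with both integrals over the displaced sea.

Define $F(k)=\int_0^kz(q)\sin q\,dq$. Since $z$ is odd, to order $\delta^2$ we have

$$
\int z\,dk=2z(k_F)\delta,\qquad \int ze^{ik}dk=2z(k_F)\cos k_F\,\delta+i\big[2F(k_F)+F''(k_F)\delta^2\big].
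$$

The linear correction to the Drude weight is therefore

$$
\mathcal D^{(1)}=\frac V\pi\big(F'^2-FF''\big)_{k_F}=-\frac V\pi F^2\,(\ln F)''\big|_{k_F}. \tag{9}
$$

After integration by parts, this coincides with the expression in Ref. [4]. The form (9) shows that the sign is a question of log-concavity. In Appendix A we prove two statements.

**(a)** If $|m|\ge|g|$ and $m\neq0$, then $\mathcal D^{(1)}>0$ for $V>0$, at every flux and density with two Fermi points. This includes every ordinary flux ladder ($g=0$).

**(b)** For every $|m|<g=t$, there are fluxes and densities with two Fermi points at which $\mathcal D^{(1)}<0$ for $V>0$.

The sign rule stated in Ref. [4] thus holds without band inversion, but it does not extend to all of the inverted regime.

## V. Bosonization of the quantum Hall strip

We now set $\chi=2\pi\rho<\pi$ and keep $V$ arbitrary. We take $L\to\infty$ first and $m/t\to0$ afterwards. Each leg is described by Eq. (5). The resonant part of the rung hopping is proportional to

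$$
m\sum_{a=1}^{N-1}\int dx\,(\mathcal O_a+{\rm h.c.}),\qquad \mathcal O_a=\psi^\dagger_{R,a}\psi_{L,a+1}\propto e^{i\Theta_a}. \tag{10}
$$

The $\mathcal O_a$ commute with one another and have scaling dimension $d=(K+K^{-1})/2$. Appendix B shows that they are relevant, and dominate all other perturbations as $m\to0$, when

$$
\sqrt2-1<K\le1 . \tag{11}
$$

They then pin the $N-1$ fields $\Theta_a$ and open a gap $E_g\sim t(m/t)^{1/(2-d)}$. This is the coupled-wire quantum Hall phase [11], with a single gapless Luttinger mode.

The flux dependence can be extracted without expanding the cosines. The operator $\mathcal O_a$ changes $(\mathcal N_a,\mathcal N_{a+1},\mathcal J_a,\mathcal J_{a+1})$ by $(1,-1,1,1)$. The states coupled to the unperturbed ground state therefore have

$$
\mathcal N_a=x_a-x_{a-1},\qquad \mathcal J_a=x_a+x_{a-1},
$$

with integers $x_a$ and $x_0=x_N=0$. Constant offsets due to parity effects do not change the curvature in $\Phi$.

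The flux enters only through the zero-mode energy, which is a quadratic form in $(x,\Phi)$. Completing the square turns this energy into

$$
\frac{\mathcal D_N\Phi^2}{2\pi L}+\frac{\pi}{2L}\,M\Big(x-\frac\Phi\pi\bar x\Big). \tag{12}
$$

Here $M$ is the quadratic form at $\Phi=0$, and $\bar x$ is the real minimizer in

$$
\mathcal D_N=\min_{x}\sum_{a=1}^N\Big[\frac uK(x_a-x_{a-1})^2+uK(1-x_a-x_{a-1})^2\Big]. \tag{13}
$$

Since $e^{i\Theta_a}$ raises $x_a$ by one, $x_a$ is the momentum conjugate to the spatial average of $\Theta_a$. The shift in the second term of Eq. (12) is an Aharonov–Bohm phase for this angle. It affects the energy only through events in which $\Theta_a$ slips by $2\pi$ along the whole ring.

Such an event carries a massive soliton around the ring, and its amplitude is exponentially small in $E_gL/u$. Only the first term of Eq. (12) contributes to Eq. (1) as $L\to\infty$. The Drude weight is thus given by Eq. (13), with the parameters $u$ and $K$ of the *uncoupled* legs.

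To evaluate the minimum, put $y_a=\frac12-x_a$ and $K=\tanh\zeta$. The stationarity conditions are $y_{a+1}+y_{a-1}=2\cosh(2\zeta)\,y_a$, with $y_0=y_N=\frac12$. Their solution is

$$
y_a=\frac{\cosh[(N-2a)\zeta]}{2\cosh N\zeta}.
$$

Substitution gives

$$
\mathcal D_N=\frac{u\sinh2\zeta}{2\cosh^2N\zeta}\sum_{a=1}^N\cosh[2(N-2a+1)\zeta]=u\tanh N\zeta ,
$$

which is Eq. (2).

Equation (13) also exhibits the mechanism. The ladder can relax the current induced by $\Phi$ only by moving charge across the rungs, and repulsion makes this transfer more costly. In particular, $\mathcal D_2$ is the harmonic mean of the current stiffness $uK$ and the density stiffness $u/K$, while $\mathcal D_\infty$ is their geometric mean.

As a check, at weak coupling $u=\mathcal D_0+(2V/\pi)\sin^2\pi\rho+O(V^2)$ and $1-K=O(V)$ [13]. For every $N\ge2$, Eq. (2) then gives

$$
\mathcal D_N=\mathcal D_0+\frac V\pi(1-\cos\chi)+O(V^2). \tag{14}
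$$

The lattice result (9) with $g=0$ and $m\to0$ has $F=1-\cos k$ and $k_F=\chi$, and it gives exactly the same correction. The bosonization of Ref. [4] lacks the term $-\cos\chi$. This term is the exchange shift of the Fermi velocity, whose importance is stressed in Ref. [7].

## VI. Bethe ansatz and the increase at strong repulsion

Equation (2) alone does not decide whether $\mathcal D_N>\mathcal D_0$, because one of the two stiffnesses is reduced by the repulsion. We need bounds on $u$ and $K$ that hold at all couplings.

Let $Q$ be the largest quasi-momentum in the Bethe ground state of one leg, and write $K=\xi^2$. In Appendix C we prove, for all $V>0$,

$$
\pi\rho<Q\le\frac{\pi\rho}{1-\rho},\qquad 1-\rho\le\xi<1, \tag{15}
$$

$$
u\,\xi\ge t\sin Q\qquad\text{if } Q\le 3\pi/4 . \tag{16}
$$

For $0<V\le t$ we also have $K\ge1/2$ and

$$
u>\tfrac t2\,(K+K^{-1})\qquad\text{if } Q\ge\pi/2 . \tag{17}
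$$

Since $K<1$, $\mathcal D_N$ is strictly increasing in $N$. It therefore suffices to show that $\mathcal D_2>\mathcal D_0$.

We have $2\xi-1-\xi^4=(1-\xi)(\xi^3+\xi^2+\xi-1)$, which is positive for $0.64<\xi<1$. In that range, and for $Q\le3\pi/4$, Eq. (16) yields

$$
\mathcal D_2=u\xi\,\frac{2\xi}{1+\xi^4}>t\sin Q . \tag{18}
$$

**Region (i).** The condition $\chi<\chi_*$ means $(1-\rho)^2>\sqrt2-1$. By Eq. (15), condition (11) holds and $\xi>0.64$. Also $\pi\rho<Q<0.56\pi<\pi(1-\rho)$, so $\sin Q>\sin\pi\rho$. Equation (18) gives $\mathcal D_2>\mathcal D_0$.

**Region (ii).** Here $K\ge1/2$, so condition (11) holds and $\xi>0.7$. If $Q\le\pi/2$, then $\sin Q>\sin\pi\rho$ and Eq. (18) applies. If $Q\ge\pi/2$, Eq. (17) gives $\mathcal D_2=2u/(K+K^{-1})>t\ge\mathcal D_0$.

Together with Eq. (6), this proves Eq. (3). ∎

At $V=\infty$ the non-strict inequalities in Eqs. (15) and (16) become equalities. The Drude weight is then elementary:

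$$
\mathcal D_N=\frac{t}{1-\rho}\,\sin\frac{\pi\rho}{1-\rho}\,\tanh\!\big[N\,\mathrm{artanh}\big((1-\rho)^2\big)\big]. \tag{19}
$$

Since $K=(1-\rho)^2$ there, $\chi<\chi_*$ is exactly the range of flux in which condition (11) holds for all $V$.

A second closed form follows at $V=t$ when $\chi\to\pi$ is taken last, where $u\to\pi t/2$ and $K\to1/2$. The ratios $\mathcal D_N/\mathcal D_0$ in these two cases are:

| | $N=1$ | $N=2$ | $N=3$ | $N=\infty$ |
|---|---|---|---|---|
| $V=t,\ \chi\to\pi$ | $\pi/4\approx0.79$ | $2\pi/5\approx1.26$ | $13\pi/28\approx1.46$ | $\pi/2\approx1.57$ |
| $V=\infty,\ \chi=2\pi/3$ | $0.77$ | $1.29$ | $1.55$ | $\sqrt3\approx1.73$ |

## VII. Discussion and Conclusion

The increase of the Drude weight found in Ref. [4] is not confined to weak coupling. At $\chi=2\pi/3$, an infinite repulsion lowers the Drude weight of one chain by 23%. The same repulsion raises that of two weakly coupled legs by 29%, and that of a wide strip by 73%.

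The wide-strip limit is approached as $[(1-K)/(1+K)]^N$. The interaction thus gives the edge modes a penetration depth that stays finite as $m\to0$, where the single-particle edge states collapse onto the outer legs.

Equation (2) applies equally to other short-range intra-leg repulsions, provided each leg is a Luttinger liquid obeying condition (11). For Galilean-invariant legs $uK=\mathcal D_0$, and the increase then follows from $K<1$ alone.

Two regimes remain open. Our inequalities do not cover the part of the phase with both $V>t$ and $\chi\ge\chi_*$. At rung hopping comparable to $t$, our results are limited to first order in $V$. Some restriction on $m$ is unavoidable, since for $m\to\infty$ the ladder reduces to a single chain, for which the sum rule forbids an increase.

## Appendix A: Sign of the first-order correction

**Proof of (a).** Put $b=g/m\in[-1,1]$ and $y=\sin k/(1-b\cos k)$. Then $z=\beta y/\sqrt{1+\beta^2y^2}$ with $\beta=\tau/|m|$. On $(0,\pi)$,

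$$
(\ln z)''=(1-z^2)\big[(\ln y)''-2z^2(\ln y)'^{\,2}\big]\le(1-z^2)(\ln y)'' .
$$

For $f=F'=z\sin k$, it follows that

$$
(\ln f)''\le-\frac{z^2}{\sin^2k}+(1-z^2)\Big[\frac{b^2-b\cos k}{(1-b\cos k)^2}-\frac{2}{\sin^2k}\Big].
$$

The bracket is non-positive, because $b^2-b\cos k\le1-b\cos k$ and $\sin^2k\le1-b^2\cos^2k\le2(1-b\cos k)$. Hence $f'/f$ is strictly decreasing, and

$$
F(k)\frac{f'(k)}{f(k)}<\int_0^kf'(q)\,dq=f(k).
$$

This is $FF''<F'^2$. ∎

**Proof of (b).** For $g=t$ and $\chi\to0$, the bands tend to $m-2t\cos k$ and $-m$. They cross at $k_0=\arccos(m/t)$. Fix $k_F<k_0$. For small $\chi$ there are exactly two Fermi points, and on $[0,k_F]$

$$
f/\tau\to\frac{\sin^2k}{t\cos k-m}
$$

uniformly, together with its derivative.

Let $\kappa=k_0-k_F$ and $C=\sin k_0/t$. For small $\kappa$, the limiting functions behave as $f/\tau\simeq C/\kappa$, $f'/\tau\simeq C/\kappa^2$ and $F/\tau\simeq C\ln(1/\kappa)$. Thus $FF''/F'^2\simeq\ln(1/\kappa)$, which exceeds one for small $\kappa$. ∎

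For an explicit example, take $m=0$ and write $s=\sin k_F$. Then

$$
\lim_{\chi\to0}\frac{\mathcal D^{(1)}}{\sin^2(\chi/2)}=\frac V\pi\,\frac{s}{1-s^2}\big[2s-(2-s^2)\,\mathrm{artanh}\,s\big].
$$

At $s=24/25$ the bracket equals $1.92-1.0784\ln7<0$.

## Appendix B: Competing operators

A non-oscillating operator of dimension $d'$ that first appears at order $m^n$ has dimensionless strength $(E_g/t)^{n(2-d)+d'-2}$ at the scale of the gap. It is negligible if this exponent is positive. We take $K\le1$ and $d<2$.

For $n=0$, these are the irrelevant operators of one leg, with $d'>2$. For $n=1$, all non-oscillating terms other than Eq. (10) have $d'>d$. Both classes are negligible.

For $n\ge2$, gradient operators have $d'\ge1$. A vertex operator has

$$
d'=\tfrac14\sum_a\big(\delta\mathcal N_a^2/K+K\,\delta\mathcal J_a^2\big),
$$

where $\delta\mathcal N_a$ and $\delta\mathcal J_a$ have equal parity. If it transfers charge, at least two legs contribute at least $1/2$ each. If it does not, all $\delta\mathcal J_a$ are even. Momentum conservation excludes a lone $\delta\mathcal J_a=\pm2$, so $d'\ge2K$.

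All these operators are therefore negligible if $K+K^{-1}<2+\min(1,2K)$, which is condition (11). The limiting competitor is the inter-leg density-wave coupling. The threshold $\sqrt2-1$ is familiar from coupled chains without a field [13,14].

## Appendix C: Bounds from the Bethe equations

### 1. Integral equations

Put $\Delta=V/t=\cos\gamma$, with $\gamma=i\eta$ for $\Delta>1$ and $\gamma\to0$ for $\Delta=1$. Define the rapidity $\lambda$ by

$$
\tan\frac k2=\cot\frac\gamma2\,\tanh\frac{\lambda\sin\gamma}{2},\qquad \frac{dk}{d\lambda}=w=\Delta+\cos k>0 .
$$

It ranges over $(-\Lambda,\Lambda)$. This is the real line for $\Delta\le1$, and a circle with $\Lambda=\pi/\sinh\eta$ for $\Delta>1$. If $k$ and $l$ correspond to $\lambda$ and $\mu$, the scattering kernel is

$$
A(\lambda-\mu)=\frac{\Delta}{2\pi}\,\frac{\sin^2\gamma}{\sin^2\gamma+\sinh^2[\frac12(\lambda-\mu)\sin\gamma]}=\frac\Delta{2\pi}\frac{w(k)w(l)}{W(k,l)}, \tag{C1}
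$$

where $W=w(k)w(l)+\sin^2\frac{k-l}2$.

The dressing of a function $f$ is the solution of

$$
f^{\rm dr}(\lambda)+\int_{-B}^BA(\lambda-\mu)f^{\rm dr}(\mu)\,d\mu=f(\lambda). \tag{C2}
$$

Set $Z=1^{\rm dr}$, $p=w^{\rm dr}$ and $\varepsilon=(h-w)^{\rm dr}$. The constant $h=p(B)/Z(B)$ ensures $\varepsilon(\pm B)=0$. The standard solution of the chain [12,15] states that

$$
2\pi\rho=\int_{-B}^Bp\,d\lambda,\qquad \xi=Z(B),\qquad u=t\,\frac{\varepsilon'(B)}{p(B)},\qquad Q=k(B). \tag{C3}
$$

For $\Delta\le1$ it also gives $K\to K_0=\pi/[2(\pi-\gamma)]$ as $B\to\infty$.

As $\Delta\to\infty$, $A\,d\mu\to dl/2\pi$. This gives $Z=1-\rho$, $Q=\pi\rho/(1-\rho)$ and $u\xi=t\sin Q$, as used in Eq. (19).

### 2. Positivity

This step follows Yang and Yang [16]; see also Ref. [17]. Call a function *bell-shaped* if it is non-negative, even, and non-increasing on $(0,\Lambda)$. Convolution preserves this property on both the line and the circle.

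On the full rapidity range, define $S=(1+A)^{-1}w/2\pi$ and $\mathcal R=(1+A)^{-1}A$. For $\Delta<1$, their Fourier transforms, with $\omega$ conjugate to $\lambda\sin\gamma$, are

$$
\hat S=\frac1{2\cosh\gamma\omega},\qquad \hat{\mathcal R}=\hat S\,\frac{\sinh(\pi-2\gamma)\omega}{\sinh(\pi-\gamma)\omega}.
$$

For $\Delta>1$, their Fourier coefficients are $\hat S_n=1/(2\cosh n\eta)$ and $\hat{\mathcal R}_n=\hat S_ne^{-|n|\eta}$.

Thus $S$ is a hyperbolic secant or a Jacobi dn function, and $\mathcal R$ is its convolution with the Poisson kernel of a strip, half-plane or disk. Both are positive and bell-shaped, and $\int\mathcal R\le1/2$.

Equation (C2) is equivalent to

$$
f^{\rm dr}(\lambda)=(f-\mathcal R*f)(\lambda)+\int_{|\mu|>B}\mathcal R(\lambda-\mu)f^{\rm dr}(\mu)\,d\mu . \tag{C4}
$$

Its Neumann series converges and preserves positivity. The sources for $Z$ and $p$ are $1-\int\mathcal R$ and $2\pi S$. Hence $Z$, $p$ and $h$ are positive, and Eq. (C2) gives $Z<1$.

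Let $\mathcal R_-(\lambda,\mu)=\mathcal R(\lambda-\mu)-\mathcal R(\lambda+\mu)$, which is non-negative on $(0,\Lambda)^2$. Differentiating Eq. (C4) gives

$$
Z'=\xi\,\mathcal R_-(\lambda,B)+\int_B^\Lambda\mathcal R_-Z'\,d\mu,\qquad \varepsilon'=-2\pi S'+\int_B^\Lambda\mathcal R_-\varepsilon'\,d\mu .
$$

So $Z'\ge0$ and $\varepsilon'>0$ on $(0,\Lambda)$. In particular $u>0$, and on $[-B,B]$ we have $Z\le\xi$ and $\varepsilon\le0$.

### 3. Proof of Eq. (15)

Dressing is a symmetric operation, so

$$
2\pi\rho=\int_{-B}^B Zw\,d\lambda=\int_{-Q}^QZ\,dk\le2Q\xi<2Q .
$$

Next, integrate the equation for $p$ over $[-B,B]$:

$$
2Q=2\pi\rho+\int_{-B}^Bp(\mu)I(\mu)\,d\mu,\qquad I(\mu)=\int_{-B}^BA(\lambda-\mu)\,d\lambda .
$$

The function $I$ is bell-shaped. Using $W(k,0)=(1+\Delta)^2\cos^2\frac k2+\Delta^2\sin^2\frac k2$, we find

$$
I(\mu)\le I(0)=\frac2\pi\arctan\Big(\frac\Delta{1+\Delta}\tan\frac Q2\Big)\le\frac Q\pi .
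$$

Hence $Q\le\pi\rho+\rho Q$, and then $\xi\ge\pi\rho/Q\ge1-\rho$. ∎

### 4. Proof of Eq. (16)

By Eq. (C1), the equation for $\varepsilon$ reads

$$
\varepsilon=h-w(k)\,[1-\Gamma(k)],\qquad \Gamma(k)=\frac\Delta{2\pi}\int_{-Q}^Q\frac{|\varepsilon(l)|}{W(k,l)}\,dl .
$$

The condition $\varepsilon(B)=0$ gives $h=w(Q)[1-\Gamma(Q)]$. Applying $\partial_\lambda=w\,\partial_k$ and using Eq. (C3), we obtain the identity

$$
\frac{u\xi}{t}=\frac{\varepsilon'(B)}h=\sin Q+\frac{w(Q)^2}{h}\,\partial_k\Gamma(Q).
$$

It therefore suffices to show, for $|l|\le Q$, that

$$
-\partial_kW(Q,l)=\Delta\sin Q+\tfrac12\sin(Q+l)\ge0 .
$$

For $Q\le\pi/2$ both terms are non-negative. For $\pi/2<Q\le3\pi/4$ we have $\sin(Q+l)\ge\sin2Q$, so the sum is at least $w(Q)\sin Q>0$. ∎

### 5. Proof of Eq. (17)

Let $\Delta\le1$ and treat $B$ as a variable, with a dot denoting $d/dB$. Define $R(\cdot,\mu)=[A(\cdot-\mu)]^{\rm dr}$ and $r=2R(B,-B)$. Equation (C4) gives $R>0$, and Eq. (C2) then gives $0<r\le2A(2B)$.

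For $f$ of parity $\pm$, differentiating Eq. (C2) yields

$$
\begin{aligned}
\partial_Bf^{\rm dr}&=-[R(\lambda,B)\pm R(\lambda,-B)]\,f^{\rm dr}(B),\\
\partial_\lambda f^{\rm dr}&=(f')^{\rm dr}+[R(\lambda,B)\mp R(\lambda,-B)]\,f^{\rm dr}(B).
\end{aligned}
$$

Their sum at $\lambda=B$ is

$$
\frac{d}{dB}f^{\rm dr}(B)=(f')^{\rm dr}(B)\mp r\,f^{\rm dr}(B). \tag{C5}
$$

For $f=1$ this shows that $\xi$ decreases with $B$. Hence $K\ge K_0\ge1/2$.

Now apply Eq. (C5) to $p=w^{\rm dr}$ and $\varepsilon'=-(w')^{\rm dr}$. The velocity $v=u/t$ obeys the Riccati equation

$$
\dot v=v^2+2rv-\frac{(w'')^{\rm dr}(B)}{p(B)} .
$$

Here $S\propto\mathrm{sech}(v_0\lambda)$, with $v_0=\pi\sin\gamma/(2\gamma)$. The ratio $S''/S=v_0^2[1-2\,\mathrm{sech}^2(v_0\lambda)]$ increases with $|\lambda|$. Positivity of Eq. (C4) therefore gives $(w'')^{\rm dr}(B)/p(B)\ge(S''/S)(B)$.

The condition $Q\ge\pi/2$ means $B\ge B_1=\mathrm{artanh}(\sin\gamma)/\sin\gamma$. In that range,

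$$
r\le\bar r=2A(2B_1)=\frac{\Delta^3}{\pi(1+\Delta^2)}\le\frac\Delta{2\pi}.
$$

The function $y=v_0\tanh(v_0B)$ solves $\dot y=y^2-S''/S$. Hence $X=v+\bar r-y$ satisfies $\dot X\le(v+\bar r+y)X$ for $B\ge B_1$. If $X$ were negative anywhere in this range, it would diverge to $-\infty$, contradicting $X>-v_0$. So $X\ge0$, and

$$
v\ge v_0-2v_0e^{-2v_0B_1}-\frac\Delta{2\pi}. \tag{C6}
$$

Three elementary estimates complete the proof.

1. We have $v_0=\frac\pi2\int_0^1\cos(\alpha\arccos\Delta)\,d\alpha$, and the integrand is concave in $\Delta$. Thus $1+(\frac\pi2-1)\Delta\le v_0\le\frac\pi2$.

2. Let $G(\gamma)=\pi(\mathrm{artanh}\sin\gamma-\gamma)+\gamma\ln\cos\gamma$. Then $G(0)=G'(0)=0$ and
$$
G''=\frac{\sin\gamma}{\cos^2\gamma}\Big(\pi-2\Delta-\frac{\gamma}{\sin\gamma}\Big).
$$
This is non-negative, since $\gamma/\sin\gamma\le2/(1+\Delta)\le3-2\Delta$. Hence $G\ge0$, which is the statement $e^{-2v_0B_1}\le e^{-\pi}\Delta$.

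3. Write $1/K_0=1+x$, where $x=1-2\gamma/\pi\le\Delta$. Since $K_0\le K<1$,
$$
\tfrac12(K+K^{-1})\le1+\frac{x^2}{2(1+x)}\le1+\frac\Delta4 .
$$

Inserting these in Eq. (C6) gives

$$
v-\tfrac12(K+K^{-1})\ge\Delta\Big(\frac\pi2-\frac54-\pi e^{-\pi}-\frac1{2\pi}\Big)>0.025\,\Delta>0 .\qquad∎
$$
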